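\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Sym}{\mathsf{S}}

\begin{document}

\title[Classes of $\pi$-elements and Hall subgroups]
{Conjugacy classes of $\pi$-elements\\ and sharp criteria for Hall subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite group $G$ and a set of primes $\pi$, let $k_\pi(G)$ count the conjugacy classes of $\pi$-elements and let $d_\pi(G)=k_\pi(G)/|G|_\pi$. For every finite $\pi$ we find the exact thresholds above which $d_\pi(G)$ forces Hall $\pi$-subgroups to exist, to satisfy the analogue of Sylow's theorems, and to be nilpotent. They depend only on the two smallest primes in $\pi$. In particular, $d_\pi(G)>4/15$ gives a Hall $\pi$-subgroup, $d_\pi(G)>1/3$ gives the full analogue of Sylow's theorems, and neither constant can be lowered. We also show that $G$ always has a solvable $\pi$-subgroup of order at least $k_\pi(G)$. This improves theorems of Mar\'oti and Nguyen, of Hung, Mar\'oti and Mart\'inez, and of Liebeck and Pyber.
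\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group with $k(G)$ conjugacy classes, so that $d(G)=k(G)/|G|$ is its commuting probability. Given a set of primes $\pi$, write $k_\pi(G)$ for the number of classes of $\pi$-elements of $G$, write $|G|_\pi$ for the $\pi$-part of $|G|$, and set $d_\pi(G)=k_\pi(G)/|G|_\pi$. Following Hall \cite{Hall}, we say that $G$ satisfies $\mathcal D_\pi$ if it has a Hall $\pi$-subgroup which contains a conjugate of every $\pi$-subgroup of $G$.

Mar\'oti and Nguyen \cite{MN} proved that if $d_\pi(G)>5/8$, then $G$ satisfies $\mathcal D_\pi$ and its Hall $\pi$-subgroups are abelian. Tong-Viet \cite{TV} found related criteria for normal complements. The strongest result on Hall subgroups known to us is that of Hung, Mar\'oti and Mart\'inez \cite{HMM}. If $p$ is the smallest prime in $\pi$, then $d_\pi(G)>1/p$ yields a nilpotent Hall $\pi$-subgroup, and hence $\mathcal D_\pi$, while $d_\pi(G)>(p^2+p-1)/p^3$ yields an abelian one. The last bound is optimal, as the non-abelian groups of order $p^3$ show. Here we determine the optimal bounds for the other conclusions.

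\begin{thm}\label{odd}
Let $\pi$ be a set of odd primes whose two smallest members are $p<q$. If $G$ is a finite group with
\[
d_\pi(G)>\frac1{2p}+\frac1{2q},
\]
then $G$ has a nilpotent Hall $\pi$-subgroup and satisfies $\mathcal D_\pi$. If $\pi$ is finite, then equality holds for some group with no Hall $\pi$-subgroup.
\end{thm}

When $2\in\pi$ the different conclusions have different thresholds.

\begin{thm}\label{even}
Let $\pi$ be a set of primes whose two smallest members are $2$ and $q$, and let $G$ be a finite group.
\begin{enumerate}
\item[\textup{(1)}] If $q\geq5$ and $d_\pi(G)>(q+3)/8q$, then $G$ satisfies $\mathcal D_\pi$.
\item[\textup{(2)}] If $q=3$ and $d_\pi(G)>1/6$, then $G$ has a Hall $\pi$-subgroup.
\item[\textup{(3)}] If $q=3$ and $d_\pi(G)>1/3$, then $G$ satisfies $\mathcal D_\pi$.
\item[\textup{(4)}] If $d_\pi(G)>(q+3)/4q$, then $G$ has a nilpotent Hall $\pi$-subgroup.
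\end{enumerate}
If $\pi$ is finite, then equality holds in \textup{(1)} and \textup{(2)} for groups with no Hall $\pi$-subgroup, in \textup{(3)} for a group with two non-isomorphic Hall $\pi$-subgroups, and in \textup{(4)} for a non-nilpotent $\pi$-group.
\end{thm}

Each of these bounds is smaller than the bound $1/p$ of \cite{HMM}, except for part (4) with $q=3$, where the two agree. Taking the maximum over all $\pi$, we see that $d_\pi(G)>4/15$ always implies the existence of a Hall $\pi$-subgroup, and that $d_\pi(G)>1/3$ always implies $\mathcal D_\pi$. These constants are attained by $\Alt_5$ with $\pi=\{3,5\}$ and by $\PSL_2(13)$ with $\pi=\{2,3\}$. For infinite $\pi$ the bounds need not be sharp, since $\pi$ could be the set of all primes.

Below the thresholds a Hall subgroup may fail to exist. Our last theorem shows that, whatever the value of $d_\pi(G)$, some $\pi$-subgroup has order within a factor $1/d_\pi(G)$ of $|G|_\pi$.

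\begin{thm}\label{large}
For every set of primes $\pi$, every finite group $G$ has a solvable $\pi$-subgroup of order at least $k_\pi(G)$.
\end{thm}

The case where $\pi$ consists of all primes is due to Liebeck and Pyber \cite{LP}. The bound is attained by abelian groups. Examples of Tertooy \cite{Te} show that `solvable' cannot be replaced by `nilpotent'.

Our proof of Theorem \ref{odd} uses neither the classification of finite simple groups nor the Odd Order Theorem. It therefore removes the classification from the theorem of \cite{HMM}, where it was needed for odd $p$. Theorems \ref{even} and \ref{large} do depend on the classification.

\section{Proof of Theorem \ref{odd}}

All groups are finite, apart from the algebraic groups in the later sections. We abbreviate $k_{\{r\}}$ and $d_{\{r\}}$ to $k_r$ and $d_r$. We first collect some known facts.

\begin{prop}\label{basic}
Let $G$ be a group and $\mu\subseteq\pi$ sets of primes.
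\begin{enumerate}
\item[\textup{(1)}] We have $k_\pi(G)=\sum_y k_\mu(\bC_G(y))$, where $y$ runs over representatives of the classes of $(\pi\setminus\mu)$-elements. Also $d_\pi(G)\leq d_\mu(G)\leq1$.
\item[\textup{(2)}] If $N$ is normal in $G$, then $d_\pi(G)\leq d_\pi(N)d_\pi(G/N)$.
\item[\textup{(3)}] If $G$ satisfies $\mathcal D_\pi$ and $M\leq G$ contains a Hall $\pi$-subgroup of $G$, then $d_\pi(G)\leq d_\pi(M)$.
\item[\textup{(4)}] We have $d(G)\leq d(X)$ for every section $X$ of $G$. If $X$ is a non-abelian $r$-group, then $d(X)\leq(r^2+r-1)/r^3$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite[Proposition 5]{MN} and its proof, which goes back to Robinson. Part (2) is \cite[Lemma 2.3]{FG}. In (3), every class of $\pi$-elements meets $M$. For (4) see \cite[Lemma 2.1]{FG} and \cite[Lemma 2.1]{HMM}.
\end{proof}

\begin{prop}[Wielandt \cite{Wi}; Hall, Theorem D5 of \cite{Hall}]\label{WH}
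A group with a nilpotent Hall $\pi$-subgroup satisfies $\mathcal D_\pi$. More generally, $G$ satisfies $\mathcal D_\pi$ if it has a normal subgroup $N$ such that $N$ and $G/N$ have nilpotent Hall $\pi$-subgroups.
\end{prop}

The next proposition deals with $\pi$-groups.

\begin{prop}\label{pigroup}
Let $p<q$ be the two smallest primes in $\pi$ and let $H$ be a non-nilpotent $\pi$-group. Then $d(H)\leq 1/2p+1/2q$ if $p$ is odd, and $d(H)\leq(q+3)/4q$ if $p=2$.
\end{prop}

\begin{proof}
By the structure of minimal non-nilpotent groups \cite[III.5.2]{Hu}, some section $X$ of $H$ is a Frobenius group with complement of prime order $r$ and elementary abelian kernel of order $u\equiv1\pmod r$. Thus
\[
d(H)\leq d(X)=\frac1{r^2}+\Bigl(1-\frac1{r^2}\Bigr)\frac1u .
\]
If $p$ is odd, then $u\geq2r+1$ and
\[
2r^2u\Bigl(\frac1{2r}+\frac1{2u}-d(X)\Bigr)=(r-2)u-r^2+2\geq r^2-3r\geq0.
\]
This suffices, as $1/r+1/u\leq1/p+1/q$. Now let $p=2$. If $r=2$, then $u\geq q$ and $d(X)\leq(q+3)/4q$. If $r\geq q$, then $u\geq r+1$ gives $d(X)\leq1/r<(q+3)/4q$.
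\end{proof}

We also need a consequence of transfer.

\begin{prop}\label{perfect}
Let $R$ be a Sylow $r$-subgroup of a perfect group $X$, with $r$ odd. If $R$ is abelian, then every non-trivial element of $R$ is conjugate in $X$ to another element of $R$. In all cases $k_r(X)\leq(|R|+1)/2$.
\end{prop}

\begin{proof}
If $R$ is abelian, then transfer gives $R\cap\bZ(\bN_X(R))\cap X'=1$, and both claims follow. Otherwise $k_r(X)\leq k(R)\leq11|R|/27$.
\end{proof}

We now prove Theorem \ref{odd}. The reduction to simple groups is that of \cite{HMM}, and the count which follows refines the averaging argument of \cite{MN}.

Put $\beta=1/2p+1/2q$, so that $\beta<1/p$. We show that, for every $\sigma\subseteq\pi$, a group $G$ with $d_\sigma(G)>\beta$ has a nilpotent Hall $\sigma$-subgroup. Choose a counterexample with $|G|$ minimal and then with $|\sigma|$ minimal. Every prime in $\sigma$ divides $|G|$, and $|\sigma|\geq2$.

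Suppose that $N$ is a proper non-trivial normal subgroup of $G$. By Proposition \ref{basic} and minimality, $N$ and $G/N$ have nilpotent Hall $\sigma$-subgroups, so $G$ satisfies $\mathcal D_\sigma$. Its Hall $\sigma$-subgroups are then nilpotent by Propositions \ref{basic}(3) and \ref{pigroup}. Hence $G$ is a non-abelian simple group.

Let $s\geq q\geq5$ be the largest prime in $\sigma$ and put $\mu=\sigma\setminus\{s\}$. Since $d_\mu(G)>\beta$, there is a nilpotent Hall $\mu$-subgroup $H\neq1$ in $G$. Let $R_0$ be a Sylow $s$-subgroup of $\bC_G(H)$, and let $R\geq R_0$ be one of $G$. As $H\times R_0$ is not a Hall $\sigma$-subgroup, we have
\[
t:=|R_0|/|R|\leq1/q.
\]
We say that a class of $\sigma$-elements is of the \emph{first kind} if the $s$-parts of its elements are conjugate into $R_0$, and of the \emph{second kind} otherwise.

We claim that there are at most $\frac{p+1}{2p}|H||R_0|$ classes of the first kind. If $y\in R_0$, then $H\leq\bC_G(y)$, so every $\mu$-element of $\bC_G(y)$ is $\bC_G(y)$-conjugate into $H$ by Proposition \ref{WH}. Thus each class of the first kind meets $H\times R_0$. If $H$ is non-abelian, the claim follows from
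\[
d(H)\leq\frac{p^2+p-1}{p^3}\leq\frac{p+1}{2p}.
\]
Suppose that $H$ is abelian, and let $P\neq1$ be a Sylow subgroup of $H$. Then $\bN_G(P)\neq\bC_G(P)$ by Burnside's normal complement theorem. The Hall $\mu$-subgroups of $\bC_G(P)$ are conjugate in $\bC_G(P)$ to $H$, so the Frattini argument gives
\[
\bN_G(P)=\bC_G(P)(\bN_G(P)\cap\bN_G(H)).
\]
Hence $\bN_G(H)$ does not centralize $H$. By a second Frattini argument, neither does $M=\bN_G(H)\cap\bN_G(R_0)$. Therefore $|\bC_H(M)|\leq|H|/p$, and $M$ has at most $\frac{p+1}{2p}|H|$ orbits on $H$. It has at most $|R_0|$ times as many orbits on $H\times R_0$, and the claim follows.

Next let $y$ be an $s$-element which is not conjugate into $R_0$, and put $C=\bC_G(y)<G$. Then $C$ contains no conjugate of $H$, and so no Hall $\mu$-subgroup of $G$. Either $|C|_\mu\leq|H|/p$, or else $|C|_\mu=|H|$ and $d_\mu(C)\leq\beta$ by minimality. In both cases $k_\mu(C)\leq|H|/p$.

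There are at most $(1-t)|R|/2$ classes of such elements $y$. Indeed, if $R$ is abelian, then each of these classes contains two elements of $R\setminus R_0$ by Proposition \ref{perfect}. If $R$ is non-abelian, then $k(R)\leq29|R|/125$, whereas $(1-t)/2\geq2/5$. By Proposition \ref{basic}(1), there are at most $(1-t)|H||R|/2p$ classes of the second kind. Altogether,
\[
d_\sigma(G)\leq\frac{(p+1)t}{2p}+\frac{1-t}{2p}=\frac1{2p}+\frac t2\leq\beta.
\]
This contradiction, together with Proposition \ref{WH}, proves the first assertion.

It remains to give an example. (Examples for the bound $1/p$ are discussed in \cite[Section 6]{HMM}, and we claim no novelty for the construction.) Let $\pi$ be finite. By Dirichlet's theorem there is a prime $\ell>\max\pi$ with
\[
\ell\equiv p+1\pmod{p^2},\qquad \ell\equiv q-1\pmod{q^2},
\]
and $\ell\equiv2\pmod r$ for all other $r\in\pi$. For $G=\PSL_2(\ell)$ we have $|G|_\pi=pq$ and $k_\pi(G)=1+(p-1)/2+(q-1)/2$, so $d_\pi(G)=\beta$. By Dickson's list of subgroups \cite[II.8.27]{Hu}, there is no subgroup of order $pq$ in $G$. This completes the proof of Theorem \ref{odd}.

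\section{Proof of Theorem \ref{even}}

We count the Tits group among the sporadic groups. Every other simple group of Lie type has the form $S=\bG^F/\bZ(\bG^F)$, where $\bG$ is a simply connected simple algebraic group and $F$ is a Steinberg endomorphism. We refer to \cite{Ca,GLS} for standard facts on these groups. Let $n$ be the rank of $\bG$ and $N$ the number of positive roots. Let $\ell$ be the field parameter, normalized so that a Sylow subgroup of $S$ in the defining characteristic has order $\ell^N$. By \cite[Corollary 1.2]{FG},
\begin{equation}\label{FGbound}
k(S)\leq15.2\,\ell^n.
\end{equation}
We write $\PSL^\epsilon$ for the linear groups if $\epsilon=1$ and for the unitary groups if $\epsilon=-1$.

Fix an $F$-stable maximal torus $\bT$ with Weyl group $W$, and put $T_w=\bT^{wF}$ for $w\in W$. If $\pi$ does not contain the characteristic, then the classes of $\pi$-elements of $\bG^F$ correspond to the $F$-stable $W$-orbits of $\pi$-elements of $\bT$. Counting these orbits gives
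\begin{equation}\label{tori}
k_\pi(\bG^F)=\frac1{|W|}\sum_{w\in W}|T_w|_\pi .
\end{equation}
This formula is taken from \cite[Section 5]{HMM}, where it is derived from \cite[Section 3.7]{Ca} and \cite{MNR}.

All the bounds in Theorem \ref{even} exceed $1/8$, which leaves few simple groups to consider.

\begin{prop}\label{list}
A non-abelian simple group $S$ with $d_2(S)>1/8$ is isomorphic to $\PSL_2(\ell)$ or $\PSL_3^\epsilon(\ell)$ with $\ell$ odd, or to one of $\Alt_7$, $M_{11}$, $\PSL_2(8)$, $J_1$, ${}^2G_2(3^{2f+1})$.
\end{prop}

\begin{proof}
The sporadic groups are read off from \cite{Atlas}. We have $\Alt_5\cong\PSL_2(5)$ and $\Alt_6\cong\PSL_2(9)$. The value of $d_2(\Alt_m)$ is $5/64$ for $m=8,9$ and $7/128$ for $m=10,11$. If $m\geq12$, then a Sylow $2$-subgroup of $\Alt_m$ normalizes a direct product of $\lfloor m/4\rfloor$ copies of $\Alt_4$. Since $d_2(\Alt_4)=1/2$, Proposition \ref{basic} gives $d_2(\Alt_m)\leq1/8$.

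Let $S$ be of Lie type in characteristic $2$. By \eqref{FGbound} we have $\ell^{N-n}<128$, so $\bG$ has type $A_n$ with $n\leq4$, $B_2$, $B_3$, $C_3$ or $G_2$. In these types $S$ has at most $12$ unipotent classes (see \cite{LS}), so $|S|_2\leq64$. The groups $\PSL_3^\epsilon(4)$, $\PSL_4^\epsilon(2)$ and ${}^2B_2(8)$ have $d_2(S)\leq5/64$, and $d_2(\PSL_2(2^f))=2^{1-f}$. This leaves $\PSL_2(4)\cong\PSL_2(5)$, $\PSL_3(2)\cong\PSL_2(7)$ and $\PSL_2(8)$.

Now let the characteristic be odd, with $S$ not a Ree group. Let $c$ be the number of cyclotomic factors $\Phi_{2^i}$, $i\geq0$, of the order polynomial of $\bG^F$, counted with multiplicity. Each of them is even at $\ell$. The order polynomial of $T_w$ has degree $n$ and divides that of $\bG^F$, so $|\bG^F|_2\geq2^{c-n}|T_w|_2$. As $k_2(S)\leq k_2(\bG^F)$, formula \eqref{tori} gives
\[
d_2(S)\leq|\bZ(\bG^F)|_2/2^{c-n}.
\]
By the order formulas, $2^{c-n}=|W|_2$ for the untwisted groups and for types ${}^2A_n$ and ${}^2E_6$, while $2^{c-n}=2^{n-1}((n-1)!)_2$ for type ${}^2D_n$. Hence $d_2(S)\leq1/8$ in types $A_n$, ${}^2A_n$, $D_n$, ${}^2D_n$ with $n\geq4$, in types $B_n$, $C_n$ with $n\geq3$, and in types $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$.

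For the remaining groups not in the statement we evaluate \eqref{tori}, using \cite{DM} for the tori of ${}^3D_4(\ell)$. With $a=(\ell^2-1)_2/2\geq4$, the result is as follows.
\[
\begin{array}{l|c|c}
S&k_2(\bG^F)&|S|_2\\ \hline
\PSp_4(\ell)&(a^2+8a+8)/8&4a^2\\
G_2(\ell),\ {}^3D_4(\ell)&(a^2+12a+8)/12&4a^2\\
\PSL_4^\epsilon(\ell),\ \ell\equiv\epsilon\pmod 4&(a^3+12a^2+20a+24)/24&2a^3\\
\PSL_4^\epsilon(\ell),\ \ell\equiv-\epsilon\pmod 4&(a^2+6a+4)/4&8a^2
\end{array}
\]
The ratios are largest at $a=4$, where they equal $7/64$, $6/64$, $15/128$ and $11/128$. All are less than $1/8$.
\end{proof}

Let $\pi$ and $q$ be as in Theorem \ref{even}. Put $\gamma=1/6$ if $q=3$ and $\gamma=(q+3)/8q$ if $q\geq5$. In both cases $\gamma\geq(q+1)/8q>1/8$.

\begin{prop}\label{simple}
Let $S$ be a non-abelian simple group with $d_\pi(S)>\gamma$ whose order is divisible by an odd prime $r\in\pi$. Then $d_\pi(S)\leq1/3$, and some Sylow subgroup of $S$ has a solvable normalizer of $\pi'$-index. If $q\geq5$, then $S$ satisfies $\mathcal D_\pi$.
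\end{prop}

\begin{proof}
The group $S$ is listed in Proposition \ref{list}. For $\Alt_7$ and $M_{11}$ we have $d_{\{2,r\}}(S)\leq1/10$ by \cite{Atlas}. If $S$ is $\PSL_2(8)$, $J_1$ or ${}^2G_2(3^{2f+1})$, then $|S|_2=8$ and the non-trivial $2$-elements form a single class. Their centralizer $C$ is $2^3$, $2\times\Alt_5$ or $2\times\PSL_2(3^{2f+1})$, respectively. By Proposition \ref{perfect},
\[
k_{\{2,r\}}(S)=k_r(S)+k_r(C)\leq|S|_r+1,
\]
so $d_\pi(S)\leq(r+1)/8r\leq\gamma$. Thus none of these groups occurs.

Let $S=\PSL_2(\ell)$ with $\ell\geq5$ odd. Let $A$ and $B$ be the $\pi$-parts of the even and of the odd number among $(\ell\pm1)/2$, respectively. There are $(A+B+1)/2$ classes of semisimple $\pi$-elements and two classes of non-trivial unipotent elements. If the characteristic lies in $\pi$, then $d_\pi(S)=(A+B+5)/4AB\ell\leq1/\ell$. This is at most $\gamma$ unless $q=3$ and $\ell=5$, and then $d_\pi(S)=1/12$. So the characteristic is not in $\pi$, and
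\begin{equation}\label{L2}
d_\pi(S)=\frac{A+B+1}{4AB},
\end{equation}
which decreases in both $A$ and $B$.

Suppose that $B>1$. Then \eqref{L2} is at most $(q+3)/8q$, so $q=3$ and $3$ divides $AB$. Since \eqref{L2} equals $1/6$ at $(A,B)=(4,3)$ and at $(2,9)$, we must have $(A,B)=(2,3)$. Now $d_\pi(S)=1/4$ and the Sylow $2$-normalizer $\Alt_4$ is a Hall $\pi$-subgroup, as required. If instead $B=1$, then $A\geq6$ and $d_\pi(S)\leq1/3$. In this case let $T$ be a cyclic subgroup of even order $(\ell\pm1)/2$; we return to it below.

Let $S=\PSL_3^\epsilon(\ell)$ with $\ell$ odd. There are $2+\gcd(3,\ell-\epsilon)\leq\ell^3/9$ unipotent classes, so the characteristic is not in $\pi$. Let $x$, $y$, $z$ be the $\pi$-parts of $\ell-\epsilon$, $\ell+\epsilon$, $\ell^2+\epsilon\ell+1$. Both $x$ and $y$ are even, and one of them is divisible by $4$. By \eqref{tori},
\[
d_\pi(\SL_3^\epsilon(\ell))=g(x,y,z):=\frac1{6yz}+\frac1{2xz}+\frac1{3x^2y}.
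\]
If $3$ divides $x$, then $q=3$, $z\geq3$, and
\[
d_\pi(S)\leq3\max\{g(6,4,3),g(12,2,3)\}=19/144<\gamma.
\]
So $3$ does not divide $x$. The center of $\SL_3^\epsilon(\ell)$ is therefore a $\pi'$-group, and $d_\pi(S)=g(x,y,z)$. The four numbers
\[
g(2,4,3),\quad g(4,2,3),\quad g(10,4,1),\quad g(20,2,1)
\]
are less than $1/8$. Hence $z=1$ and $x$ is a power of $2$, so $r$ divides $y$. As $g(4,2q,1)=1/8+3/32q<\gamma$, we get $x=2$. Thus $d_\pi(S)=1/4+1/4y<1/3$ and $|S|_\pi=2xy$. Let $T$ be the image in $S$ of a cyclic maximal torus of order $\ell^2-1$. A non-trivial $\pi$-element of odd order in this torus has three distinct eigenvalues $\lambda,\lambda^{-1},1$.

In both cases where $T$ has been defined, $\bN_S(T)=T.2$ is solvable and has $\pi'$-index. Moreover, every non-trivial $\pi$-subgroup of odd order in $T$ has centralizer $T$, and hence normalizer $\bN_S(T)$. In particular $\bN_S(T)$ is a Sylow $r$-normalizer.

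Finally, let $q\geq5$ and let $L$ be a $\pi$-subgroup of $S$, so that $|L|$ is prime to $3\ell$. If $S=\PSL_3^\epsilon(\ell)$, then $L$ lifts to $\SL_3^\epsilon(\ell)$. The lift is completely reducible over $\overline{\mathbb F}_\ell$ and has no constituent of degree $3$, so it embeds in $\GL_2(\overline{\mathbb F}_\ell)$. A subgroup of $\mathrm{PGL}_2(\overline{\mathbb F}_\ell)$ of order prime to $3\ell$ is cyclic or dihedral. In both cases, therefore, $L$ has an abelian subgroup of index at most $2$. So $L$ is a $2$-group or has a non-trivial normal Sylow subgroup of odd order. Either way $L$ is conjugate into $\bN_S(T)$, and $\mathcal D_\pi$ follows from Hall's theorem for this solvable group.
\end{proof}

Two results allow us to pass from the composition factors to the whole group.

\begin{prop}[Revin and Vdovin; Theorem 7.7 of \cite{RV}]\label{RV}
If a normal subgroup of $G$ and the corresponding quotient satisfy $\mathcal D_\pi$, then so does $G$.
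\end{prop}

The second is a standard Frattini argument. Call a subgroup of $S$ \emph{stable} if all its images under $\mathrm{Aut}(S)$ are conjugate in $S$. Sylow subgroups and their normalizers are stable.

\begin{prop}\label{lift}
Let $S_1,\ldots,S_m$ be the composition factors of $G$, with multiplicity. Let $M_i$ be a stable solvable subgroup of $S_i$, the same choice being made for isomorphic factors. Then $G$ has a solvable subgroup of order divisible by $\prod_i|M_i|$. Hence, for any set of primes $\pi$, it has a solvable $\pi$-subgroup of order at least $\prod_i|M_i|_\pi$.
\end{prop}

\begin{proof}
Let $V\cong S_1\times\cdots\times S_j$ be a minimal normal subgroup, and let $K/V$ be the solvable subgroup of $G/V$ given by induction. If $V$ is abelian, take $K$. Otherwise put $M=M_1\times\cdots\times M_j$. By stability, $K=V\bN_K(M)$. Choose $L$ minimal subject to $M\leq L\leq\bN_K(M)$ and $K=VL$. Then $(L\cap V)/M$ lies in the Frattini subgroup of $L/M$. So $L$ is solvable, and $|M||K/V|$ divides $|L|$. The last assertion follows from Hall's theorem.
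\end{proof}

We now prove Theorem \ref{even}. Each of its hypotheses implies $d_\pi(G)>\gamma$, and every composition factor $S$ of $G$ has $d_\pi(S)\geq d_\pi(G)$. If $S$ is abelian, or if no odd prime in $\pi$ divides $|S|$, then $S$ satisfies $\mathcal D_\pi$ and has a Sylow subgroup of $\pi'$-index. All other factors are covered by Proposition \ref{simple}.

Parts (1) and (2) now follow from Propositions \ref{RV} and \ref{lift}, respectively. If $d_\pi(G)>1/3$, then no factor of the kind in Proposition \ref{simple} occurs, and (3) follows from Proposition \ref{RV}. In (4), the group $G$ satisfies $\mathcal D_\pi$ by (1) or (3), and its Hall $\pi$-subgroups are nilpotent by Propositions \ref{basic}(3) and \ref{pigroup}.

For sharpness, let $\pi$ be finite. Take $G=\PSL_2(\ell)$, where $\ell>\max\pi$ is a prime with $\ell\equiv5\pmod8$ and $\ell\equiv2\pmod r$ for all $r\in\pi\setminus\{2,q\}$. We impose one more congruence and use \eqref{L2} and Dickson's list.
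\begin{itemize}
\item If $q\geq5$ and $\ell\equiv q-1\pmod{q^2}$, then $(A,B)=(2,q)$ and $d_\pi(G)=(q+3)/8q$. There is no subgroup of order $|G|_\pi=4q$.
\item If $q=3$ and $\ell\equiv8\pmod{27}$, then $(A,B)=(2,9)$ and $d_\pi(G)=1/6$. There is no subgroup of order $|G|_\pi=36$.
\item If $q=3$ and $\ell\equiv4\pmod9$, then $(A,B)=(6,1)$ and $d_\pi(G)=1/3$. Both $\Alt_4$ and the dihedral group of order $12$ are Hall $\pi$-subgroups.
\end{itemize}
The dihedral group of order $2q$ gives equality in (4). This completes the proof of Theorem \ref{even}.

\section{Proof of Theorem \ref{large}}

From now on $\pi$ is arbitrary. By Proposition \ref{basic}(2), $k_\pi(G)$ is at most the product of the numbers $k_\pi(S)$ over the composition factors $S$ of $G$. Call $S$ \emph{good} if it has a stable solvable subgroup $M$ with $|M|_\pi\geq k_\pi(S)$. In view of Proposition \ref{lift}, it suffices to show that every simple group is good. This is clear for abelian groups and $\pi'$-groups, which we exclude.

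\begin{prop}\label{easy}
Sporadic groups, alternating groups, and simple groups of Lie type whose characteristic lies in $\pi$ are good.
\end{prop}

\begin{proof}
For the sporadic groups and $\Alt_5$, $\Alt_6$, $\Alt_7$, the class lists in \cite{Atlas} show that $k_\pi(S)\leq\max_{r\in\pi}|S|_r$, unless $S=J_1$ and $3,5\in\pi$. (For $S\neq J_1$ it is enough to test, for each $r$, the set of primes $s$ with $|S|_s\leq|S|_r$.) In the exceptional case $k(S)=15$, and we take the Sylow $3$-normalizer, which is solvable of order $60$.

Let $S=\Alt_m$ with $m\geq8$, and let $p$ be the smallest prime in $\pi$. We show that $k_\pi(S)\leq|S|_p$. If $p=2$, then
\[
k(\Alt_m)\leq k(\Sym_m)\leq8^{\lfloor m/4\rfloor}\leq|S|_2.
\]
The first inequality is \cite[Corollary 2.7]{FG}. The second follows from $k(\Sym_{11})=56$ and the partition inequality $k(\Sym_{i+2})\leq k(\Sym_{i+1})+k(\Sym_i)$, which gives $k(\Sym_{i+4})\leq8k(\Sym_i)$.

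If $p$ is odd, put $b=\lfloor m/p\rfloor\geq1$. The non-trivial cycle lengths of a $\pi$-element, in any order, form a sequence of odd integers $c_i\geq p$ with $\sum_i\lfloor c_i/p\rfloor\leq b$. An interval $[jp,(j+1)p)$ contains at most $(p+1)/2$ odd integers. So the number of such sequences is at most
\[
\sum_{i=0}^b\binom bi\Bigl(\frac{p+1}2\Bigr)^i=\Bigl(\frac{p+3}2\Bigr)^b.
\]
This number of sequences is less than $p^b$. For $p\geq5$ that is clear, and for $p=3$ it holds because $b\geq2$ and $[6,9)$ contains only one odd integer. An $\Sym_m$-class which splits in $\Alt_m$ has distinct cycle lengths. It therefore yields at least two sequences, apart from at most one split class with a single non-trivial cycle. Hence $k_\pi(S)\leq p^b\leq|S|_p$.

Finally, let $S$ be of Lie type with characteristic in $\pi$. It is enough to have $k_\pi(S)\leq\ell^N$, and this follows from \eqref{FGbound} if $\ell^{N-n}\geq16$. It also holds for $\PSL_3(2)$, $\PSL_4(2)$, $\mathrm{PSU}_4(2)\cong\PSp_4(3)$ and ${}^2B_2(8)$, which have $6$, $14$, $20$ and $11$ classes. Further, $k(\PSL_3^\epsilon(\ell))\leq\ell^2+\ell+10\leq\ell^3$ for $\ell\geq3$, and $k(\PSL_2(\ell))=(\ell+5)/2\leq\ell$ for odd $\ell\geq5$. Only $\PSL_2(\ell)$ with $\ell$ even remains, and it has $\ell+1$ classes. Either $k_\pi(S)\leq\ell$, or $S$ is a $\pi$-group and we take a Borel subgroup.
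\end{proof}

For the rest of the section $S$ is of Lie type and its characteristic is not in $\pi$. Let $Z$ be the Hall $\pi$-subgroup of $\bZ(\bG^F)$, and put $C_w=\bC_W(wF)$. An $F$-stable maximal torus $\bT_w$ of type $w$ has $\bT_w^F\cong T_w$ and $\bN_{\bG}(\bT_w)^F/\bT_w^F\cong C_w$.

If $Z=1$, let $M_w$ be the image of $\bT_w^F$ in $S$. If $Z\neq1$, let $r$ be the smallest prime divisor of $|Z|$, and let $M_w$ be the image in $S$ of the preimage in $\bN_{\bG}(\bT_w)^F$ of a Sylow $r$-subgroup of $C_w$. In both cases $M_w$ is solvable, and its conjugacy class depends only on the $F$-class of $w$.

\begin{prop}\label{count}
We have $k_\pi(S)\leq\max_w|M_w|_\pi$.
\end{prop}

\begin{proof}
If $Z=1$, this is immediate from \eqref{tori}. Let $Z\neq1$ and put
\[
m=\max_w|T_w|_\pi|C_w|_r=|Z|\max_w|M_w|_\pi .
\]
The group $Z$ acts by multiplication on the classes of $\pi$-elements of $\bG^F$, with $k_\pi(S)$ orbits. If $f(z)$ is the number of classes fixed by $z$, we must show that $\sum_{z\in Z}f(z)\leq m$. By \eqref{tori},
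\[
f(1)\leq\theta m,\qquad\text{where}\quad\theta=\frac1{|W|}\sum_{w\in W}\frac1{|C_w|_r}.
\]
If $\bG$ has type $A_n$, $E_6$, or $D_n$ with $n$ odd, then $F$ induces an inner automorphism of $W$. In these types $\theta$ may therefore be computed with ordinary centralizers.

Suppose first that $\bG^F=\SL_h^\epsilon(\ell)$. The proportion of elements of $\Sym_h$ of order prime to $r$ is $\prod_{1\leq i\leq h/r}(1-1/ir)\leq1-1/r$. Hence $\theta\leq1-(r-1)/r^2$. Put $a=(\ell-\epsilon)_\pi\geq|Z|$, and let $z\in Z$ have order $e>1$. The eigenvalues of a class fixed by $z$ form $h/e$ cosets of the group of $e$th roots of unity. The $e$th powers of these cosets determine the class. They form a multiset of $h/e$ $\pi$-elements which has prescribed product and is invariant under $\lambda\mapsto\lambda^{\epsilon\ell}$. Averaging over $\Sym_{h/e}$ as in \eqref{tori}, we get $f(z)\leq|T'|_\pi/a$ for some maximal torus $T'$ of $\GL_{h/e}^\epsilon(\ell)$.

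The group $T'\times\GL_1^\epsilon(\ell)^{h-h/e}$ meets $\bG^F$ in a torus $T_w$ with $|T_w|_\pi=|T'|_\pi a^{h-h/e-1}$. The corresponding permutation has at least $e\geq r$ fixed points, since it is trivial if $h=e$, and $h-h/e\geq e$ otherwise. So $r$ divides $|C_w|$, and
\[
f(z)\leq\frac{m}{r|Z|^{h-h/e}}.
\]
If $h\geq3$, then $h-h/e\geq2$ and $\sum_{z\neq1}f(z)\leq m/4r$. If $h=2$, then $r=|Z|=2$ and this sum is at most $m/4$. In both cases it is at most $m(r-1)/r^2$, as required.

In the other types $Z$ is an $r$-group of order at most $4$. Fix $z\in Z$ of order $e>1$. We use the description of the $W$-orbits on $\bT$ by points of the closed fundamental alcove, on which $\bZ(\bG)$ acts by symmetries (see \cite[Chapter VI, \S2]{Bo}). Let $v\in W$ be the linear part of the symmetry given by $z^{-1}$. It has order $e$ and permutes the extended set of simple roots, so $v\neq-1$. Suppose that an orbit is fixed by $z$, and let $t$ be its representative in the alcove. Then $v(t)=tz$. The walls through $t$ give a base $\Delta$ of the root system of $\bC_{\bG}(t)$, and $v$ preserves $\Delta$. The stabilizer $W_t$ is the Weyl group of $\Delta$.

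If the orbit is also $F$-stable, we may choose $w$ so that $wF$ fixes $t$ and preserves $\Delta$. Then $v^{-1}(wF)v(wF)^{-1}$ lies in $W_t$ and preserves $\Delta$, so it is trivial. Thus $v\in C_w$.

Let $X$ be the set of $\pi$-elements $t\in\bT$ with $v(t)=tz$, and let $U=\bC_W(v)$. We may assume that $f(z)>0$, so that the elements $w$ with $v\in C_w$ form a coset $Uw_1$. We have shown that each orbit counted by $f(z)$ contains a $w_1F$-stable $U$-orbit on $X$. Therefore
\[
f(z)\leq\frac1{|U|}\sum_{w\in Uw_1}|X\cap T_w|.
\]
For $w\in Uw_1$, the set $X\cap T_w$ is the fiber over $z$ of the endomorphism $t\mapsto v(t)t^{-1}$ of the Hall $\pi$-subgroup of $T_w$. If it is non-empty, the image has order at least $e$. So
\[
|X\cap T_w|\leq\frac{|T_w|_\pi}{e}\leq\frac{m}{e|C_w|_r}.
\]
As $v\in C_w$, we get $f(z)\leq m/e^2$. If $e=2$ and $-1\in W$, then $\langle v,-1\rangle\leq C_w$, and we get $f(z)\leq m/8$. Three cases remain.

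If $\bG$ has type $B_n$, $C_n$, $E_7$, or $D_n$ with $n$ even, then $Z$ has exponent $2$ and $-1\in W$. So $\theta\leq1/2$ and $\sum_zf(z)\leq(1/2+3/8)m$.

Let $\bG$ have type $D_n$ with $n\geq5$ odd, so that $Z$ is cyclic of order $2$ or $4$. If an element of $W$ does not map to an $n$-cycle of $\Sym_n$, then some non-empty union of its cycles has even size. The sign change on this set is an involution in $W$ centralizing the element. Thus $\theta\leq1/2+1/2n\leq3/5$ and $\sum_zf(z)\leq(3/5+1/4+2/16)m<m$.

If $\bG$ has type $E_6$, then $|Z|=3$. More than a third of the elements of $W\cong\mathrm{PSU}_4(2).2$ have order divisible by $3$, by \cite{Atlas}. So $\theta\leq7/9$ and $\sum_zf(z)\leq(7/9+2/9)m=m$.
\end{proof}

\begin{prop}\label{stable}
The maximum of $|M_w|_\pi$ is attained by a stable subgroup $M_w$.
\end{prop}

\begin{proof}
Take $\bT$ maximally split. The automorphisms of $S$ are induced by bijective endomorphisms of $\bG$ commuting with $F$ \cite[Section 2.5]{GLS}. They permute the $F$-classes of $W$, and $M_w$ is stable if the class of $w$ is fixed. Inner, diagonal and field automorphisms fix every class. So do the graph automorphisms in types $A_n$, $E_6$, and $D_n$ with $n$ odd, since they are inner on $W$.

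Let $S$ be $\PSp_4(2^f)$, $G_2(3^f)$ or $F_4(2^f)$, so that $Z=1$. Write $|T_w|=\prod_j\Phi_j(\ell)^{e_j}$ with $\sum_je_j\varphi(j)=n$. Then $|T_w|_\pi$ is a weighted geometric mean of the $\pi$-parts of the numbers $\Phi_j(\ell)^{n/\varphi(j)}$. In these three Weyl groups, for each $j$ that occurs, exactly one class has characteristic polynomial $\Phi_j^{n/\varphi(j)}$. Such a class is fixed by the graph automorphism, and one of them attains the maximum.

It remains to treat the untwisted groups of type $D_n$ with $n$ even. Among the elements $w$ attaining the maximum, choose one whose fixed space in the reflection representation has largest dimension. Suppose that a graph automorphism moves its class. The group of graph automorphisms is generated by conjugates of the involution induced by $W(B_n)$. Replacing $w$ by an image, we may assume that this involution moves the class. Then all cycles of the signed permutation $w$ are positive and of even length, say $b_i$ of length $2i$.

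Form $w_+$ and $w_-$ in $W$ by replacing each cycle of length $2i$ with two positive, respectively two negative, cycles of length $i$. Then $|T_w|^2=|T_{w_+}||T_{w_-}|$. Also $|C_w|=\prod_i(4i)^{b_i}b_i!$ divides $\frac12\prod_i(2i)^{2b_i}(2b_i)!$, which divides $|C_{w_\pm}|$. Hence $|M_w|_\pi^2\leq|M_{w_+}|_\pi|M_{w_-}|_\pi$, so $w_+$ also attains the maximum. Its fixed space is larger than that of $w$, a contradiction.
\end{proof}

By Propositions \ref{easy}, \ref{count} and \ref{stable}, every simple group is good. This proves Theorem \ref{large}.

\end{document}
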